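\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{rem}{Remark}[section]
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sym}{sym}
\newcommand{\R}{\mathbb R}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\eps}{\varepsilon}
\newcommand{\jb}[1]{\langle #1\rangle}

\title{Recovery of the Stored Energy from the Scattering of Nonlinear Elastic Waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a three dimensional homogeneous hyperelastic solid satisfying the null condition, small waves exist globally and approach linear waves at infinite time. In this paper we study the inverse problem. We prove that the scattering operator, restricted to an arbitrarily small ball of incoming waves, determines the stored energy function in a full neighborhood of the unstrained state. The stored energy is only assumed to be smooth, and it may be anisotropic beyond third order. We first recover the elastic constants of all orders. We then recover the part of the energy which is invisible in its Taylor series. This second step rests on the dilation identity and a blow-up argument in the space of strains.\\
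\emph{keywords}: Nonlinear elastic waves; null condition; inverse scattering; stored energy function
\end{abstract}

\section{Introduction}

A homogeneous hyperelastic solid is described by one function, its stored energy, and its displacement solves the associated quasilinear hyperbolic system. In three dimensions, small solutions may blow up \cite{John}. Agemi \cite{Agemi} and Sideris \cite{Sideris} proved that they are global if the material satisfies a null condition, and Zha \cite{Zha} showed that these global solutions scatter.

Whether a scattering operator determines the nonlinearity is a classical question. Morawetz and Strauss \cite{MS} answered it for Klein--Gordon equations with analytic nonlinearity; see also \cite{CG}. Results without analyticity are more recent. S\'a Barreto, Uhlmann and Wang \cite{SUW} asked what can be learned about a nonlinear wave equation from its scattering operator, even one defined only for small data, and they recovered smooth energy critical nonlinearities $f(u)$. Killip, Murphy and Visan \cite{KMV} and Hu, Killip and Visan \cite{HKV} recovered very general nonlinearities $f(u)$ from small data, for Schr\"odinger and wave equations respectively. Nathe and S\'a Barreto \cite{NS} and Nathe \cite{Nathe} recovered the coefficients of semilinear null forms. For nonlinear elastic waves, de Hoop, Uhlmann and Wang \cite{HUW} and Uhlmann and Zhai \cite{UZ,UZ2} determined elastic moduli up to third order from boundary measurements, in media which may be inhomogeneous.

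The scattering results above concern semilinear equations, and those on elasticity concern finitely many Taylor coefficients of the energy. To our knowledge, no smooth quasilinear nonlinearity has been recovered on an open set from a scattering operator. The purpose of this paper is to do so for elastic waves. Expansion in the amplitude sees only the Taylor series. Moreover, the system is scale invariant, so concentrating a wave of fixed strain does not make the Born approximation more accurate.

The paper is organized as follows. In the rest of this section we fix the notation, describe the equations and state the main result, Theorem \ref{main}. Section \ref{s2} contains preliminary estimates, and Section \ref{s3} constructs the scattering operator. The Taylor series of the energy is recovered in Section \ref{s4}, and the energy itself in Section \ref{s5}.

\subsection{Notation}

Write $z=(t,x)$, $r=|x|$, $\partial=(\partial_t,\nabla)$, $\jb{s}=(1+s^2)^{1/2}$ and $\|\cdot\|_p=\|\cdot\|_{L^p(\R^3)}$. Let $\Sym$ be the space of real symmetric $3\times3$ matrices, and put $e(u)=\sym\nabla u$. For $0<c_2<c_1$, set
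\[
Lu=\partial_t^2u-c_2^2\Delta u-(c_1^2-c_2^2)\nabla\dv u,\qquad \Box_c=\partial_t^2-c^2\Delta .
\]
Solutions of $Lv=0$ are called free waves. The curl-free and divergence-free parts of $u$ are denoted by $u_{(1)}$ and $u_{(2)}$.

Let $\Omega_{ij}=x_i\partial_j-x_j\partial_i$, $\widetilde\Omega_{ij}=\Omega_{ij}+e_i\otimes e_j-e_j\otimes e_i$ and $S=t\partial_t+x\cdot\nabla$. We use the families
\[
\Gamma=(\partial,\widetilde\Omega,S-1),\qquad \widehat\Gamma=(\partial,\widetilde\Omega,S+1),
\]
for which $L\Gamma^a=\widehat\Gamma^aL$, and the norms
\[
\cE_k[u](t)=\sum_{|a|\le k}\|\partial\Gamma^au(t)\|_2,\qquad
\cM_k[u](t)=\cE_k[u](t)+\jb t\sum_{|a|\le k-1}\|L\Gamma^au(t)\|_2 .
\]
Let $X^k$ be the space of free waves with $v(0)\in\dot H^1$ and $\|v\|_{X^k}=\cE_k[v](0)<\infty$. This norm is equivalent to $\sum_{|a|\le k}\|\Lambda^a\partial v(0)\|_2$, where $\Lambda=(\nabla,\Omega,x\cdot\nabla)$. We write $u[t]=(u(t),\partial_tu(t))$, and $\|u[0]\|_{X^k}$ is the norm of the free wave with data $u[0]$.

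\subsection{The equations of motion}

By frame indifference, the stored energy is a function of the strain:
\[
W(G)=\sigma(E(G)),\qquad E(G)=\tfrac12(G+G^T+G^TG),\qquad G=\nabla u .
\]
Fix the Lam\'e constants $\lambda,\mu$, with $c_1^2=\lambda+2\mu>c_2^2=\mu>0$. We call $\sigma\in C^\infty(\Sym)$ \emph{admissible} if
\begin{equation}\label{sigma}
\sigma(E)=\tfrac\lambda2(\tr E)^2+\mu\tr E^2+\nu_1\tr E^3+\nu_2\tr E\tr E^2+\nu_3(\tr E)^3+O(|E|^4)
\end{equation}
for some constants $\nu_i$ satisfying the null condition
\begin{equation}\label{null}
2(\nu_1+\nu_2+\nu_3)+c_1^2=0 .
\end{equation}
Nothing is assumed about the remainder in \eqref{sigma}. The equation of motion is
\begin{equation}\label{eq}
\partial_t^2u=\dv DW(\nabla u)\quad\text{on }\R\times\R^3 .
\end{equation}

With $a_0=D^2W(0)$ we have $Lu=\partial_t^2u-\dv(a_0\nabla u)$. Condition \eqref{null} says that the cubic part of $W$ vanishes on the matrices $\xi\otimes\xi$. Under this condition, \eqref{eq} takes the form (see \cite{Agemi} and \cite[Section 1.2]{Zha})
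\begin{equation}\label{eq2}
Lu=\mathcal N(u):=B(u,u)+\dv H(\nabla u),\qquad H(G)=O(|G|^3),
\end{equation}
where, for a constant $d$,
\begin{equation}\label{B}
B(u,v)=d\,\nabla(\curl u\cdot\curl v)-d\curl(\dv u\curl v+\dv v\curl u)+B_Q(u,v).
\end{equation}
Here $B_Q$ is a linear combination of the null forms $Q_{ij}(\partial_ku^l,v^m)$ and $Q_{ij}(\partial_kv^l,u^m)$, with $Q_{ij}(f,g)=\partial_if\partial_jg-\partial_jf\partial_ig$. Rotation and scale invariance give
\[
\widehat\Gamma B(u,v)=B(\Gamma u,v)+B(u,\Gamma v).
\]

Throughout, $\mathcal B$ is a set of admissible energies which is bounded in $C^j(\{|E|\le1\})$ for every $j$. For example, $\mathcal B$ may consist of any two admissible energies. All constants are uniform for $\sigma\in\mathcal B$.

\subsection{Main result}

The scattering operator is defined by the following proposition. For the equation truncated at the quadratic level, global existence is due to \cite{Agemi,Sideris} and scattering to \cite{Zha}. We include a proof because we need the full equation, a rate of convergence, and data at $t=-\infty$.

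\begin{proposition}\label{direct}
Let $\sigma\in\mathcal B$.

{\rm(i)} Let $k\ge8$, and let $\eps=\|u[0]\|_{X^{k+3}}$ be small, depending on $k$. Then \eqref{eq} has a global solution with these data. If $u^0$ is the free wave with the same data, then
\[
\cM_k[u]\le C\eps,\qquad \cE_k[u-u^0]\le C\eps^2 .
\]
There are $u^\pm\in X^k$ with $\|u^\pm\|_{X^k}\le C\eps$ and
\begin{equation}\label{rate}
\cE_k[u-u^\pm](t)\le C\eps^2\jb t^{-1/4},\qquad \pm t\ge0 .
\end{equation}
The solutions obtained for $k=8$ will be called small solutions.

{\rm(ii)} If $\|v\|_{X^{17}}$ is small, there is a small solution with $u^-=v$ and $\|u[0]\|_{X^{11}}\le C\|v\|_{X^{17}}$.

{\rm(iii)} Two small solutions with the same $u^-$ coincide.
\end{proposition}

Hence $\mathscr S_\sigma:u^-\mapsto u^+$ is well defined on a ball of $X^{17}$. Our main result is the following.

\begin{thm}\label{main}
Let $\kappa\ge17$, and let $\eps_0>0$ be sufficiently small. There is $r_*>0$, depending only on $\kappa$, $\eps_0$ and $\mathcal B$, with the following property. If $\sigma,\widetilde\sigma\in\mathcal B$ and
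\begin{equation}\label{hyp}
\mathscr S_\sigma v=\mathscr S_{\widetilde\sigma}v\quad\text{whenever }\|v\|_{X^\kappa}\le\eps_0,
\end{equation}
then $\sigma(E)=\widetilde\sigma(E)$ for all $|E|\le r_*$.
\end{thm}

\begin{rem}
Conversely, energies which agree near $0$ have the same scattering operator near $0$. Thus the germ of $\mathscr S_\sigma$ and the germ of $\sigma$ determine each other. Small solutions only have small strains, so the conclusion is necessarily local.
\end{rem}

\begin{rem}
The theorem distinguishes $\sigma$ from $\sigma+e^{-1/|E|^2}\sin(1/|E|)$. These two energies have the same Taylor series, and their difference has no sign.
\end{rem}

\section{Preliminaries}\label{s2}

In this section we record weighted inequalities, the energy estimate, and a bilinear estimate. Put $\varpi_i=\jb{c_i|t|-r}$.

\begin{Lemma}
For $i=1,2$ we have
\begin{gather}
\|\varpi_i\partial\nabla u_{(i)}\|_2\le C\cM_1[u],\label{KS}\\
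\jb r^{1/2}|u|+\jb r|\partial u|+\jb r^{1/2}\varpi_i|\partial u_{(i)}|\le C\cM_2[u],\label{Sob}\\
\|\partial u\|_\infty\le C\jb t^{-1}\cM_2[u].\label{decay}
\end{gather}
\end{Lemma}

\begin{proof}
The Helmholtz projections are bounded on $L^2$ and commute with $\Gamma$, and $\Box_{c_i}u_{(i)}=(Lu)_{(i)}$. So \eqref{KS} follows from the Klainerman--Sideris inequality \cite{KS},
\[
\|\jb{c|t|-r}\partial\nabla f\|_2\le C\sum_{|a|\le1}\|\partial\Gamma^af\|_2+C|t|\,\|\Box_cf\|_2 .
\]
Given \eqref{KS}, the bounds \eqref{Sob} are contained in \cite[Lemma 2.3]{Zha}. They imply \eqref{decay}, since at each point either $\jb r\gtrsim\jb t$ or $\varpi_1,\varpi_2\gtrsim\jb t$.
\end{proof}

\begin{Lemma}\label{energy}
Let $a(z)$ be a symmetric coefficient tensor with $|a-a_0|\le\delta$ and $|\partial_ta|\le\delta\jb t^{-1}$, where $\delta$ is small. If $\partial_t^2y-\dv(a\nabla y)=f$ and $tt'\ge0$, then
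\[
\|\partial y(t)\|_2\le Cg(t,t')\|\partial y(t')\|_2+C\Big|\int_{t'}^tg(t,s)\|f(s)\|_2\,ds\Big|,
\]
where $g(t,s)=\max\{\jb t/\jb s,\jb s/\jb t\}^{C\delta}$.
\end{Lemma}

\begin{proof}
By Plancherel's theorem, $\mathcal H^2=\int(|\partial_ty|^2+a\nabla y:\nabla y)\,dx$ is comparable to $\|\partial y\|_2^2$. It satisfies $|\mathcal H'|\le C\delta\jb t^{-1}\mathcal H+C\|f\|_2$. Apply Gronwall's inequality.
\end{proof}

In the next lemma, the separation of the gradient term in \eqref{B} and the estimate of the other terms follow \cite{Zha}. We treat the gradient term by integrating by parts in time.

\begin{Lemma}\label{bilinear}
Let $T\ge1$. Let $\chi(t)$ be supported in $\{T/4\le\jb t\le4T\}$, with $|\chi^{(j)}|\le CT^{-j}$ for $j\le2$. Let $I$ be an interval, and assume $\cM_3[u]\le M$ and $\cM_3[v]\le M'$ on $I\cap\operatorname{supp}\chi$. If $Ly=\chi B(u,v)$ and $y[t_0]=0$ for some $t_0\in I$, then
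\[
\|\partial y\|_2\le CT^{-1/2}MM'\quad\text{on }I .
\]
\end{Lemma}

\begin{proof}
Take $M=M'=1$, and write $B(u,v)=\nabla q+B'$ with $q=d\curl u\cdot\curl v$. We claim that, on $I\cap\operatorname{supp}\chi$,
\begin{equation}\label{qB}
\|B'\|_2\le CT^{-3/2},\qquad \|q\|_2+\|\partial q\|_2\le CT^{-1},\qquad \|\Box_{c_2}q\|_2\le CT^{-2}.
\end{equation}

In the region $r\le c_2\jb t/2$, \eqref{KS} and \eqref{decay} bound the $L^2$ norm of $B'$ by $CT^{-2}$. Outside this region $r\gtrsim T$. There we use
\[
|Q_{ij}(f,g)|\le Cr^{-1}(|\Omega f||\nabla g|+|\nabla f||\Omega g|)
\]
and \eqref{Sob} for $B_Q$. Each remaining term of $B'$ is a product of a curl-free and a divergence-free factor. At each point $\max(\varpi_1,\varpi_2)\gtrsim T$, so one factor is $O(T^{-3/2})$ by \eqref{Sob}, and we put the other in $L^2$. This proves the first bound. The second follows from \eqref{decay}.

For the third, we have $\Box_{c_2}\curl u=\curl Lu$, which is $O(T^{-1})$ in $L^2$. It therefore suffices to estimate
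\[
Q_0(f,g)=\partial_tf\partial_tg-c_2^2\nabla f\cdot\nabla g,
\]
where $f$ and $g$ are components of $\curl u_{(2)}$ and $\curl v_{(2)}$. By time reversal take $t\ge0$. The identity $t(\partial_t+c_2\partial_r)=S+(c_2t-r)\partial_r$ gives
\[
|Q_0(f,g)|\le CT^{-1}\big(|Sf|+|\Omega f|+\varpi_2|\partial f|\big)|\partial g|+(f\leftrightarrow g)
\]
for $r\ge c_2\jb t/2$. The same bound is trivial for $r\le c_2\jb t/2$. Now \eqref{KS} and \eqref{decay} complete the proof of \eqref{qB}.

The contribution of $\chi B'$ to $y$ is $O(T^{-1/2})$ by the energy estimate. The function $p=\chi q$ obeys the same bounds as $q$. Since $\nabla p$ is curl-free, its contribution is controlled by the $L^2_\xi$ norms of
\[
|\xi|\int_{t_0}^te^{\pm ic_1s|\xi|}\widehat p(s,\xi)\,ds .
\]
On $|\xi|\le T^{-1/2}$ these norms are $O(T^{-1/2})$. On $|\xi|\ge T^{-1/2}$ we use
\[
(c_2^2-c_1^2)|\xi|^2\int_{t_0}^te^{\pm ic_1s|\xi|}\widehat p\,ds
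=\int_{t_0}^te^{\pm ic_1s|\xi|}\widehat{\Box_{c_2}p}\,ds-\Big[e^{\pm ic_1s|\xi|}(\partial_s\widehat p\mp ic_1|\xi|\widehat p)\Big]_{t_0}^t .
\]
The right side is $O(T^{-1})$ in $L^2$, which again gives $O(T^{-1/2})$.
\end{proof}

\section{Proof of Proposition \ref{direct}}\label{s3}

Choose $\eta\in C_c^\infty(-2,2)$ with $\eta=1$ on $[-1,1]$. Put $\chi_0=\eta$, and $\chi_j(t)=\eta(2^{-j}t)-\eta(2^{1-j}t)$ for $j\ge1$. These functions, and their images under powers of $\partial_t$ and $S$, satisfy the assumption of Lemma \ref{bilinear} with $T=2^j$. We use the standard local existence theory, including uniqueness, persistence of regularity, finite speed of propagation, and smooth dependence of smooth solutions on parameters.

\subsection{Data at time zero}

It suffices to consider $t\ge0$. Put $K=k+3$, and assume $\cE_k[u]\le C_1\eps$ on $[0,T_*]$.

The function $L\Gamma^au$ is a sum of products of at least two factors $\partial\Gamma^bu$, with coefficients smooth in $\nabla u$. The orders $|b|$ add up to at most $|a|+1$. If $|a|\le K$, all factors but one have order at most $(K+1)/2\le k-2$. Estimating one of these by \eqref{decay}, and any others by Sobolev embedding, we get
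\[
\cM_j[u]\le\cE_j[u]+C\cM_k[u]\cE_j[u],\qquad j=k,K .
\]
Thus $\cM_j[u]\le2\cE_j[u]$ for small $\eps$.

The only terms with a factor of order $K+1$ are those in $\dv((D^2W(\nabla u)-a_0)\nabla\Gamma^au)$. We move them to the left side. The differential inequality in the proof of Lemma \ref{energy} then gives
\[
\cM_K[u](t)\le C\eps\jb t^{CC_1\eps}\le C\eps\jb t^{1/8}.
\]

For $|a|\le k$, the function $\widehat\Gamma^aLu$ is a sum of terms $B(\Gamma^bu,\Gamma^cu)$, with $|b|+|c|=|a|$, and a cubic remainder. The remainder is $O(\eps^2\jb t^{-15/8})$ in $L^2$ if $C_1^2\eps\le1$. Write $u=u^0+\sum_jy_j$, where $Ly_j=\chi_jLu$ and $y_j[0]=0$. We have $\cE_k[y_0](0)\le C\eps^2$, and $y_j$ vanishes near $t=0$ for $j\ge1$. Lemma \ref{bilinear}, applied to $\Gamma^ay_j$, yields
\[
\cE_k[y_j]\le C\eps^22^{-j/4}.
\]
Summing in $j$ improves the assumption if $C_1$ is large. Hence $u$ is global and satisfies the first two bounds of (i).

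For $t\ge2^{j+1}$, $y_j$ equals a free wave $y_j^+$, and $\|y_j^+\|_{X^k}\le C\eps^22^{-j/4}$. So $u^+=u^0+\sum_jy_j^+$ satisfies \eqref{rate}. This proves (i).

\subsection{Data at infinity}

Let $\eps=\|v\|_{X^{17}}$ and $t\le0$. Define $v_2=\sum_jy_j$, where now $Ly_j=\chi_jB(v,v)$ and $y_j=0$ for $t\le-2^{j+1}$. By Lemma \ref{bilinear} and \eqref{decay},
\[
\cE_{14}[v_2]\le C\eps^2\jb t^{-1/2},\qquad \cM_{14}[v_2]\le C\eps^2 .
\]
Put $U=v+v_2$ and
\[
\mathcal R=\mathcal N(U)-LU=2B(v,v_2)+B(v_2,v_2)+\dv H(\nabla U).
\]
In each quadratic term we put a factor $v_2$ in $L^2$ and use \eqref{decay} for the other factor. This gives $\|\widehat\Gamma^a\mathcal R\|_2\le C\eps^3\jb t^{-3/2}$ for $|a|\le11$.

Let $w_n$ vanish for $t\le-2n$ and solve
\[
Lw_n=\mathcal N(U+w_n)-\mathcal N(U)+\eta(t/n)\mathcal R .
\]
We count factors as above, putting the factor $w_n$ of highest order in $L^2$. As long as $\cE_{11}[w_n]\le\eps$, we obtain $\cM_{11}[w_n]\le C\eps$. We also obtain an energy $\mathcal H\simeq\cE_{11}[w_n]$ such that
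\[
\mathcal H'\le C\eps\jb t^{-1}\mathcal H+C\eps^3\jb t^{-3/2}.
\]
Hence $w_n$ exists up to $t=0$, and $\cE_{11}[w_n]\le C\eps^3\jb t^{-1/2}$. A subsequence converges locally to some $w$ with the same bound. Then $u=U+w$ solves \eqref{eq} for $t\le0$, and $\|u[0]\|_{X^{11}}\le C\eps$. By (i) it extends to a small solution, and $u^-=v$. This proves (ii).

\subsection{Differences of solutions}

Let $u$ and $\widetilde u$ be small solutions for $\sigma$ and $\widetilde\sigma$. Set
\[
w=u-\widetilde u,\qquad \phi=\sigma-\widetilde\sigma,\qquad \Phi(G)=\phi(E(G)).
\]
Then
\begin{equation}\label{diff}
\partial_t^2w-\dv(\bar a\nabla w)=\dv D\Phi(\nabla u),\qquad \bar a=\int_0^1D^2\widetilde W(\nabla u-s\nabla w)\,ds .
\end{equation}
As in the rigidity argument of \cite{Zha}, we estimate the energy starting from infinity.

\begin{Lemma}\label{back}
Fix a sign. If $u^\pm=\widetilde u^\pm$, then for $\pm t\ge0$,
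\[
\|\partial w(t)\|_2\le C\int_{\pm s\ge|t|}\jb s^{1/8}\|D^2\Phi(\nabla u(s))\|_\infty\|\nabla^2u(s)\|_2\,ds .
\]
\end{Lemma}

\begin{proof}
By \eqref{decay}, Lemma \ref{energy} applies to \eqref{diff}. We fix the smallness threshold in (i) so that $C\delta\le1/8$. By \eqref{rate}, $\|\partial w(t')\|_2=O(|t'|^{-1/4})$. Let $t'\to\pm\infty$.
\end{proof}

Taking $\widetilde\sigma=\sigma$ gives $w[0]=0$, which proves (iii).

\section{Proof of Theorem \ref{main}: the Taylor series}\label{s4}

From now on we assume \eqref{hyp}. Let $u$ be a solution for $\sigma$ with $\eps=\|u[0]\|_{X^{\kappa+3}}$ small. Then $\|u^-\|_{X^\kappa}\le C\eps\le\eps_0$. By Proposition \ref{direct} and \eqref{hyp}, there is a small solution $\widetilde u$ for $\widetilde\sigma$ such that
\begin{equation}\label{comp}
\widetilde u^-=u^-,\qquad \widetilde u^+=u^+,\qquad \|\widetilde u[0]\|_{X^{11}}\le C\eps .
\end{equation}
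We keep the notation $w,\phi,\Phi$ of the previous section, and we will prove

\begin{proposition}\label{taylor}
All derivatives of $\phi$ vanish at $0$.
\end{proposition}

Let $\mathcal F$ be the space of free waves whose data have Fourier transforms in $C_c^\infty(\R^3\setminus\{0\})$. Let $\mathcal F_1$ be the subspace of curl-free waves. The three-wave interaction in part (b) below is classical \cite{JK}, and such interactions were used for inverse problems in \cite{HUW,UZ}.

\begin{Lemma}\label{algebra}
Let $P$ be a homogeneous polynomial of degree $k$ on $\Sym$, and let $\mathbf P$ be its symmetric $k$-linear form. Consider the condition
\begin{equation}\label{star}
\lim_{T\to\infty}\int_{-T}^T\!\int_{\R^3}\mathbf P(e(v_1),\dots,e(v_k))\,dx\,dt=0 .
\end{equation}

{\rm(a)} If $k\ge4$ and \eqref{star} holds for all $v_j\in\mathcal F_1$, then $P=0$.

{\rm(b)} Let $P=\nu_1\tr E^3+\nu_2\tr E\tr E^2+\nu_3(\tr E)^3$ with $\nu_1+\nu_2+\nu_3=0$. If \eqref{star} holds for all $v_j\in\mathcal F$, then $P=0$.
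\end{Lemma}

\begin{proof}
By multilinearity we may use complex waves
\[
v_j=\int e^{i(x\cdot\xi+t\tau_j(\xi))}b_j(\xi)\,\vartheta_j(\xi)\,d\xi .
\]
Here $\tau_j=\pm c_1|\xi|$ and $b_j\parallel\xi$, or $\tau_j=\pm c_2|\xi|$ and $b_j\perp\xi$. The vectors $b_j$ are real and smooth, and $\vartheta_j\ge0$ is a bump function. Put $\Theta=\sum_j\tau_j(\xi_j)$. Up to a nonzero constant, the integral in \eqref{star} equals
\[
\int_{\sum\xi_j=0}\frac{\sin T\Theta}{\Theta}\,\mathbf P\big(\sym(b_1\otimes\xi_1),\dots,\sym(b_k\otimes\xi_k)\big)\prod_j\vartheta_j(\xi_j).
\]
Call a configuration resonant if $\sum\xi_j=0$, $\Theta=0$, and the vectors $\nabla\tau_j(\xi_j)$ are not all equal. Near such a configuration $d\Theta\ne0$ on $\{\sum\xi_j=0\}$. For bumps concentrated there, the limit in \eqref{star} is an integral over $\{\Theta=0\}$ against a positive density. Consequently
\begin{equation}\label{shell}
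\mathbf P\big(\sym(b_1\otimes\xi_1),\dots,\sym(b_k\otimes\xi_k)\big)=0
\end{equation}
at every resonant configuration of the permitted wave types.

(a) Take distinct points $\omega_1,\dots,\omega_k$ on the circle $\{\omega\in\mathbb S^2:\omega\cdot n=c\}$, where $|n|=1$ and $0<c<1$. The vectors $(c_1,\omega_j)$ span a three dimensional space, and any three of them are independent. Since $k\ge4$, there is a relation $\sum s_j(c_1,\omega_j)=0$ with all $s_j\ne0$. The frequencies $(\tau_j,\xi_j)=s_j(c_1,\omega_j)$ are resonant, because $\nabla\tau_j=c_1\omega_j$. Thus
\[
\mathbf P(\omega_1\otimes\omega_1,\dots,\omega_k\otimes\omega_k)=0 .
\]
By continuity, this holds for arbitrary points of the circle.

A quadratic form vanishing on the circle is a multiple of $(n\cdot\xi)^2-c^2|\xi|^2$. So the matrices $\omega\otimes\omega$ span the hyperplane $\{E:n\cdot En=c^2\tr E\}$. Therefore $P$ vanishes on infinitely many hyperplanes, and $P=0$.

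(b) Take a pressure wave with frequency $(-c_1,-\omega)$, where $|\omega|=1$ and $\omega\perp e_3$. Take two shear waves with polarization $e_3$ and frequencies $(c_2|\xi_j|,\xi_j)$, where $\xi_j\perp e_3$. The configuration is resonant if $\xi_1+\xi_2=\omega$ and $|\xi_1|+|\xi_2|=c_1/c_2$. Then \eqref{shell} reads
\[
3\nu_1(\xi_1\cdot\omega)(\xi_2\cdot\omega)+2\nu_2\,\xi_1\cdot\xi_2=0 .
\]
The choice $\xi_{1,2}=\frac12(1\pm c_1/c_2)\omega$ gives $3\nu_1+2\nu_2=0$. The choice $\xi_{1,2}=\frac12\omega\pm\zeta$, with $0\ne\zeta\perp\omega$, then gives $\nu_2=0$. Hence $\nu_1=\nu_2=\nu_3=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{taylor}]
Suppose that the first nonzero Taylor term $P$ of $\phi$ has degree $k$. Then $k\ge3$ and $\Phi(G)=P(\sym G)+O(|G|^{k+1})$. If $k=3$, then $P$ has the form in Lemma \ref{algebra}(b), by \eqref{null}.

Fix real $v,\psi\in\mathcal F$, and let $u[0]=\eps v[0]$. We have
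\[
\|\partial w(t)\|_2\le C\eps^{k-1}\jb t^{-1/4}.
\]
This follows from \eqref{rate} and \eqref{comp} if $k=3$, and from Lemma \ref{back} and \eqref{decay} if $k\ge4$. By \eqref{diff},
\[
\frac d{dt}\int(\partial_tw\cdot\partial_t\psi+a_0\nabla w:\nabla\psi)\,dx
=-\int\big(D\Phi(\nabla u)+(\bar a-a_0)\nabla w\big):\nabla\partial_t\psi\,dx .
\]
Since $|\bar a-a_0|\le C\eps\jb t^{-1}$, it follows that
\[
\Big|\int_{-T}^T\!\int D\Phi(\nabla u):\nabla\partial_t\psi\,dx\,dt\Big|\le C\eps^{k-1}T^{-1/4}+C\eps^k .
\]
Divide by $\eps^{k-1}$ and let $\eps\to0$, using $\cE_8[u-\eps v]\le C\eps^2$. Then let $T\to\infty$. We obtain \eqref{star} for $(v,\dots,v,\partial_t\psi)$. Now $\partial_t$ maps $\mathcal F$ onto itself, so polarization gives \eqref{star} for all $v_j\in\mathcal F$. By Lemma \ref{algebra}, $P=0$, a contradiction.
\end{proof}

\section{Proof of Theorem \ref{main}: the flat part}\label{s5}

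We first show that $\iint\Phi(\nabla u)\,dz$ is quadratically small in $\Phi$. Next we construct a solution whose largest strain is prescribed and is attained at the origin, and a wave which focuses there. Together they detect $\phi$ at any small scale near that strain. The final compactness argument is modeled on Simon's proof of the Schauder estimates \cite{Simon}. The use of interpolation against a quadratic remainder is in the spirit of Stefanov and Uhlmann \cite{SU}.

\subsection{The dilation identity}

\begin{Lemma}\label{quad}
Let $u$ be a solution for $\sigma$ with $u[0]\in C_c^\infty$ and $\|u[0]\|_{X^{\kappa+3}}$ small. If $\|D^2\Phi(\nabla u(t))\|_\infty\le\delta\jb t^{-5}$ for all $t$, then
\[
\Big|\iint_{\R^4}\Phi(\nabla u)\,dz\Big|\le C\delta^2 ,
\]
where $C$ does not depend on the support of the data.
\end{Lemma}

\begin{proof}
By \eqref{comp} and Lemma \ref{back}, $\|\partial w(t)\|_2\le C\delta\jb t^{-3}$. Rewrite \eqref{diff} as
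\[
\partial_t^2w-\dv(D^2W(\nabla u)\nabla w)=\dv(D\Phi(\nabla u)+\mathcal R),
\]
where $|\mathcal R|\le C\delta\jb t^{-5}|\nabla w|+C|\nabla w|^2$.

By scale invariance, $\psi=Su-u$ solves $\partial_t^2\psi=\dv(D^2W(\nabla u)\nabla\psi)$. Moreover $\nabla\psi=S\nabla u$ and $\|\partial\psi\|_2+\|\partial\psi\|_\infty\le C$. Since $D^2W$ is symmetric,
\[
\frac d{dt}\int(\partial_tw\cdot\psi-w\cdot\partial_t\psi)\,dx=-\int\big(S[\Phi(\nabla u)]+\mathcal R:\nabla\psi\big)\,dx .
\]
The function $\psi(t)$ is supported in a ball of radius $O(\jb t)$. By H\"older's inequality and $\dot H^1\subset L^6$, the integral on the left is $O(\jb t\|\partial w\|_2)$. It therefore tends to zero as $|t|\to\infty$.

By Proposition \ref{taylor} and \eqref{decay}, $\|\Phi(\nabla u(t))\|_1$ decays faster than any power of $t$. Thus $\iint S[\Phi(\nabla u)]=-4\iint\Phi(\nabla u)$, and
\[
4\Big|\iint\Phi(\nabla u)\Big|=\Big|\iint\mathcal R:\nabla\psi\Big|\le C\delta^2 .\qedhere
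\]
\end{proof}

\subsection{Two families of solutions}

The map $f\mapsto\int_{\mathbb S^2}f(\omega)\,\omega\otimes\omega\,d\omega$ sends $L^2(\mathbb S^2)$ onto $\Sym$. Let $f_A$ be the preimage of $A$ with least norm. It is orthogonal to the kernel, so it is a quadratic form in $\omega$, and it depends linearly on $A$. Define a Euclidean norm on $\Sym$ and its balls by
\[
|A|_*=\|f_A\|_{L^2(\mathbb S^2)},\qquad K_s=\{A:|A|_*\le s\}.
\]

\begin{Lemma}\label{background}
Fix an integer $N\ge1$. For every sufficiently small $\bar E\in\Sym$ there is a solution $u$ of \eqref{eq} with the following properties. Its data are smooth and supported in a fixed ball, $\|u[0]\|_{X^k}\le C_k|\bar E|_*$ for every $k$, and
\begin{equation}\label{plateau}
|E(\nabla u(z))|_*\le|\bar E|_*,\qquad |E(\nabla u(z))-\bar E|_*\le C|z|^{2N}\qquad(z\in\R^4).
\end{equation}
\end{Lemma}

\begin{proof}
Choose an even function $\gamma\in C_c^\infty(\R)$ such that $\gamma(s)=1-s^{2N}$ near $0$, $|\gamma(s)|<1$ for $s\ne0$, and $\int s^j\gamma\,ds=0$ for $j\le4$. The moments can be arranged by adding a wide, low correction supported far from $0$. Then $g(s)=\int_0^s\gamma$ has compact support, and its moments of order at most $3$ vanish. Set
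\[
v_A(z)=\int_{\mathbb S^2}g(\omega\cdot x-c_1t)\,\omega f_A(\omega)\,d\omega .
\]
This is a smooth free wave. The average of $\omega f_A$ over the circle $\omega\cdot x=sr$ is a polynomial in $s$ of degree at most $3$. Hence $v_A=0$ for $r\ge C+c_1|t|$. Since $f_A$ is even, $v_A=Ax+O(|A||z|^{2N+1})$ near $0$. Furthermore,
\[
\nabla v_A(z)=\int_{\mathbb S^2}\gamma(\omega\cdot x-c_1t)f_A(\omega)\,\omega\otimes\omega\,d\omega .
\]

Put $\mathfrak d(z)=\min\{|z|^{2N},1\}$. We have $\gamma(s)^2\le1-c\min\{s^{2N},1\}$. So, by the definition of the norm,
\begin{align}
|\nabla v_A(z)|_*^2&\le|A|_*^2-c\,\mathfrak d(z)\int_{\mathbb S^2}\min\Big\{\frac{|\omega\cdot x-c_1t|^{2N}}{|z|^{2N}},1\Big\}f_A^2\,d\omega\notag\\
&\le(1-c'\mathfrak d(z))|A|_*^2 .\label{strict}
\end{align}
The last step uses compactness in $z/|z|$ and $A/|A|_*$, and the fact that a nonzero function on $\mathbb S^2$ which is a polynomial vanishes only on a null set.

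Now let $A\in\Sym$ be the small solution of $A+A^2/2=\bar E$, and take $u[0]=v_A[0]$. The function $y=u-Ax$ satisfies $\partial_t^2y=D^2W(A+\nabla y)\nabla^2y$, and its data are $O(|x|^{2N+1})$ and $O(|x|^{2N})$. By induction on the number of time derivatives, all derivatives of $y$ of order at most $2N$ vanish at $z=0$. The same then holds for $u-v_A$.

By Proposition \ref{direct}(i) with large $k$, the derivatives of $\nabla(u-v_A)$ of order at most $2N$ are $O(|A|^2)$ on $\R^4$. Therefore
\[
|\nabla u-\nabla v_A|\le C|A|^2\mathfrak d,\qquad |\nabla u-A|\le C|A|\mathfrak d .
\]
Since $A-\bar E=O(|\bar E|^2)$ and $v_A$ is linear in $A$, we find
\[
E(\nabla u)-\bar E=\nabla v_A-A+O(|A|^2\mathfrak d)=\nabla v_{\bar E}-\bar E+O(|\bar E|^2\mathfrak d).
\]
Together with \eqref{strict}, this proves \eqref{plateau}.
\end{proof}

\begin{Lemma}\label{probe}
For each $k\ge2$ there is an integer $J$ with the following property. Let $v\in\mathcal F_1$ be real, let $R_n\to\infty$, and let $a_n$ be smooth symmetric coefficient tensors such that
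\[
\max_{|\alpha|\le J}R_n^{|\alpha|}\sup_{|t|\le R_n}\|\partial^\alpha(a_n-a_0)\|_\infty\longrightarrow0 .
\]
Then, for large $n$, the equation $\partial_t^2Y=\dv(a_n\nabla Y)$ has a solution $Y_n$ on $|t|\le R_n$, with smooth data supported in $|x|\le R_n$, such that
\begin{equation}\label{probebound}
\sum_{|\alpha|\le k}\|\jb r^k\nabla^\alpha\partial Y_n(0)\|_2\le C,\qquad \|\nabla Y_n(t)\|_\infty\le C\jb t^{-1/2}.
\end{equation}
Here $C$ depends only on $v$ and $k$. Moreover, $\mathbf 1_{|t|\le R_n}\nabla Y_n\to\nabla v$ locally uniformly and in $L^{9/2}(\R^4)$.
\end{Lemma}

\begin{proof}
We use Lax's construction \cite{Lax} for the simple pressure root. Write
\[
v=\operatorname{Re}\int e^{i(x\cdot\xi+c_1t|\xi|)}\vartheta(\xi)\frac\xi{|\xi|}\,d\xi,\qquad \vartheta\in C_c^\infty(\R^3\setminus\{0\}).
\]
Drop the index $n$, and put $a(z)=a_n(Rz)$ and $\mathcal L=\partial_t^2-\dv(a\nabla\cdot)$. Then $a\to a_0$ in $C^J$ on $|t|\le1$. Each step below loses a bounded number of derivatives, independent of $v$, and this fixes $J$.

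Let $\mathcal A(z,\xi)$ be the symbol of $-a\nabla^2$. Its largest eigenvalue $\mathsf c(z,\xi)^2$ is simple, with a smooth unit eigenvector $p(z,\xi)$. These converge to $c_1^2|\xi|^2$ and $\xi/|\xi|$. For $\xi$ near $\operatorname{supp}\vartheta$, solve
\[
\partial_t\varphi=\mathsf c(z,\nabla\varphi),\qquad \varphi|_{t=0}=x\cdot\xi .
\]
The characteristic flow is close to a translation. So $\varphi$ exists for $|t|\le1$, and $\varphi-x\cdot\xi-c_1t|\xi|\to0$ in $C^{J-2}$ as a function of $(z,\xi)$. In particular,
\begin{equation}\label{hess}
\partial_\xi^2\varphi=t\big(c_1\partial_\xi^2|\xi|+o(1)\big).
\end{equation}

Put $\mathcal D=\mathcal A(z,\nabla\varphi)-(\partial_t\varphi)^2$. We have
\[
e^{-iR\varphi}\mathcal L(e^{iR\varphi}b)=R^2\mathcal Db+iR\mathcal Tb+\mathcal Lb,
\]
where $\mathcal T$ is of first order, with time derivative part $2\partial_t\varphi\,\partial_t$. With $b_{-1}=b_{-2}=0$, we solve
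\[
\mathcal Db_j+i\mathcal Tb_{j-1}+\mathcal Lb_{j-2}=0,\qquad 0\le j\le3 .
\]
The part of $b_j$ orthogonal to $p=p(z,\nabla\varphi)$ is found by inverting $\mathcal D$ on $p^\perp$. For $j\le2$, the component $p\cdot b_j$ solves the scalar transport equation which makes the next equation solvable. We take $p\cdot b_3=0$. At $t=0$ we prescribe $p\cdot b_0=\eta(2|x|)\vartheta(\xi)$ and $p\cdot b_1=p\cdot b_2=0$. The amplitudes have uniformly compact support and uniformly bounded derivatives. Hence
\[
y^\sharp=R^{-1}\operatorname{Re}\int e^{iR\varphi}\sum_{j=0}^3R^{-j}b_j\,d\xi
\]
satisfies $\|\mathcal Ly^\sharp\|_{H^2}\le CR^{-1}$.

Let $y$ solve $\mathcal Ly=0$ with $y[0]=y^\sharp[0]$. The $H^2$ energy estimate gives $\|\nabla(y-y^\sharp)\|_\infty\le CR^{-1}$. By \eqref{hess}, $\operatorname{supp}\vartheta$ is covered by finitely many small cubes, on each of which $|\partial_{\xi_i}^2\varphi|\ge c|t|$ for some $i$. Van der Corput's lemma then gives $|\nabla y^\sharp|\le C(1+R|t|)^{-1/2}$. So $Y_n(z)=Ry(z/R)$ satisfies the second bound in \eqref{probebound}.

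We have
\[
Y_n(0,x)=\operatorname{Re}\int e^{ix\cdot\xi}\sum_jR^{-j}b_j(0,x/R,\xi)\,d\xi ,
\]
and there is a similar formula for $\partial_tY_n(0,x)$. Integration by parts in $\xi$ proves the first bound in \eqref{probebound}, and shows that $\partial Y_n(0)\to\partial v(0)$ in $H^2$. By the energy estimate, $\nabla Y_n\to\nabla v$ in $H^2$, uniformly on bounded time intervals. Also $\|\nabla Y_n(t)\|_2\le C$ for $|t|\le R_n$, since $\int_{-R_n}^{R_n}\|\partial_ta_n\|_\infty\,dt\to0$. Therefore
\[
\|\nabla Y_n(t)\|_{9/2}^{9/2}\le C\jb t^{-5/4},
\]
and the convergence in $L^{9/2}(\R^4)$ follows.
\end{proof}

\subsection{Choice of a strain and a scale}

Suppose that Theorem \ref{main} is false. Then there are pairs $\sigma_n,\widetilde\sigma_n\in\mathcal B$ satisfying \eqref{hyp} such that $\phi_n=\sigma_n-\widetilde\sigma_n$ does not vanish identically on $K_{1/n}$. We mostly suppress $n$, and all limits refer to $n\to\infty$. Define
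\[
m(s)=\max_{E,E'\in K_s}\frac{|D^4\phi(E)-D^4\phi(E')|}{|E-E'|_*^{1/2}},
\]
where the quotient is $0$ on the diagonal. This function is continuous, and $m(1/n)>0$. By Proposition \ref{taylor}, $m(s)\le C_js^j$ for every $j$, uniformly in $n$, and
\begin{equation}\label{Dj}
|D^j\phi(E)|\le Cm(|E|_*)\,|E|_*^{9/2-j},\qquad j\le4 .
\end{equation}

Let $\rho\in(0,1/n]$ minimize $\log m(s)/\log s$, which is $+\infty$ where $m(s)=0$. Call the minimum $\tau$, and write $m=m(\rho)$. Then
\begin{equation}\label{pick}
\rho\to0,\qquad \tau\to\infty,\qquad m=\rho^\tau,\qquad m(s)\le m\,(s/\rho)^\tau\quad(s\le\rho).
\end{equation}
Let $E^1,E^2\in K_\rho$ attain the maximum defining $m(\rho)$, and put $\ell=|E^1-E^2|_*\in(0,2\rho]$. We claim that
\begin{equation}\label{ml}
m=O(\ell^j)\quad\text{for every }j .
\end{equation}
Indeed, the usual interpolation inequality on $K_\rho$ gives, for $0<s\le\rho$,
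\[
\sup|D^5\phi|\le C_j\big(s^{-1}\sup|D^4\phi|+s^{j-1}\sup|D^{4+j}\phi|\big).
\]
When $\tau\ge j$ we may take $s=m^{1/j}$. Then
\[
m\ell^{1/2}\le C\ell\sup|D^5\phi|\le C_j\ell m^{1-1/j},
\]
and \eqref{ml} follows.

The sets $\cO_n=\ell^{-1}(K_\rho-E^1)$ are balls of radius at least $1/2$ containing $0$. Along a subsequence they converge locally to a ball, a half-space or $\Sym$. Let $\cO$ be the interior of the limit. On $\cO_n$ define
\[
\Psi_n(Z)=\frac1{m\ell^{9/2}}\Big(\phi(E^1+\ell Z)-\sum_{j\le4}\frac1{j!}D^j\phi(E^1)[(\ell Z)^j]\Big).
\]
The $C^{1/2}$ seminorm of $D^4\Psi_n$ equals $1$. So, along a subsequence, $\Psi_n\to\Psi$ in $C^4_{\rm loc}(\cO)$, and $D^4\Psi$ has seminorm at most $1$. The values of $D^4\Psi_n$ at $0$ and at the unit vector $(E^2-E^1)/\ell$ differ by $1$. Approximating these two points by points of $\cO$, and using the uniform H\"older bound, we see that
\begin{equation}\label{nonconst}
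D^4\Psi\text{ is not constant on }\cO .
\end{equation}

For a function $F(\theta)$ and a step $\theta_0>0$, denote the fifth difference by
\[
\Delta^5F=\sum_{j=0}^5(-1)^{5-j}\binom5jF(j\theta_0).
\]

\begin{Lemma}\label{limit}
Let $v\in\mathcal F_1$ be real. There is $c_v>0$ such that, for $Z\in\cO$ and $0<\theta_0\le c_v\min\{1,\operatorname{dist}(Z,\partial\cO)\}$,
\begin{equation}\label{liou}
\iint_{\R^4}\Delta^5\Psi\big(Z+\theta e(v)(z)\big)\,dz=0 .
\end{equation}
The integrand is bounded by $C|e(v)|^{9/2}$, uniformly in $Z$.
\end{Lemma}

\begin{proof}
\emph{Step 1: parameters.} Let $J$ be given by Lemma \ref{probe} with $k=\kappa+3$. For a small $\beta>0$, set
\[
T=\rho^{-\beta},\qquad h=\ell^{\beta/(4\kappa+12)},\qquad R=T/h\le C\ell^{-2\beta}.
\]
Below, $C_0$ stands for finitely many absolute constants. We fix $\beta$ so small that $\beta J<1$ and all powers $R^{C_0}$ are $O(\ell^{-1/4})$. Then we fix an integer $N\ge(4\kappa+12)/\beta$, so that $h^{2N}\le\ell^2$. The exponents $C_0$ do not depend on $N$.

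Put $d_Z=\frac12\min\{1,\operatorname{dist}(Z,\partial\cO)\}$ and $\bar E=E^1+\ell Z$. For large $n$ we have $|\bar E|_*\le\rho-d_Z\ell$. Let $u$ be the solution for $\sigma_n$ given by Lemma \ref{background}.

By Proposition \ref{direct}(i), $\|\partial^\alpha\nabla u\|_\infty\le C\rho$ for $|\alpha|\le J$. Since $\rho T^J\to0$, Lemma \ref{probe} applies to $a_n(z)=D^2W(\nabla u(hz))$. Thus $y(z)=hY_n(z/h)$ solves the linearization of \eqref{eq} at $u$ for $|t|\le T$.

For $0\le\theta\le1$, let $u_\theta$ be the solution with data $u[0]+\theta\ell y[0]$. These data are smooth and supported in $|x|\le CT$. By \eqref{probebound},
\begin{equation}\label{small}
\|u_\theta[0]\|_{X^{\kappa+3}}\le C(\rho+\ell h^{-\kappa-3})\le C\rho T^{1/4}\longrightarrow0 .
\end{equation}

\emph{Step 2: dependence on $\theta$.} For $|t|\le T$ and $1\le j\le5$,
\begin{equation}\label{dtheta}
\|\partial\,\partial_\theta^ju_\theta(t)\|_{H^{8-j}}\le C\ell^jR^{C_0}.
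\end{equation}
To see this, note that $\partial_\theta^ju_\theta$ solves the equation linearized at $u_\theta$. For $j=1$ the source is zero and the data are $\ell y[0]$. For $j\ge2$ the data are zero. The source is then a sum of divergences of products of at least two factors $\nabla\partial_\theta^{j_i}u_\theta$, with $\sum j_i=j$ and with coefficients smooth in $\nabla u_\theta$. By \eqref{small} and \eqref{decay}, the $H^{8-j}$ energy estimate for the linearized equation costs a factor at most $CT$. Since $H^{9-j}$ is an algebra, \eqref{dtheta} follows by induction.

Put $E_\theta=E(\nabla u_\theta)$ and $H_\theta=E_\theta-E_0$. For $|t|\le T$, the function $H_\theta$ is supported in $|x|\le CT$. By \eqref{dtheta} and $\partial_\theta u_\theta|_{\theta=0}=\ell y$,
\begin{equation}\label{H}
H_\theta=\theta\ell\sym\big((\mathrm{Id}+\nabla u)^T\nabla y\big)+O(\ell^{3/2}),\qquad |\partial_\theta^jH_\theta|\le C\ell^jR^{C_0}\quad(1\le j\le5).
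\end{equation}
By \eqref{probebound}, $|H_\theta|_*\le C_v\theta\ell+O(\ell^{3/2})$, where $C_v$ depends only on $v$. Choose $c_v\le1/5$ so that $C_v\theta\le d_Z/2$ for $\theta\le5\theta_0$. We consider only such $\theta$ from now on. By \eqref{plateau}, $E_\theta\in K_\rho$ for $|t|\le T$ and large $n$. For $|t|\ge T$, \eqref{small} and \eqref{decay} give
\begin{equation}\label{far}
|E_\theta|_*\le C\rho T^{1/4}|t|^{-1}\le\rho|t|^{-1/2}.
\end{equation}

\emph{Step 3: use of the scattering operator.} By \eqref{Dj}, \eqref{pick} and \eqref{far}, the norm $\|D^2\Phi(\nabla u_\theta)\|_\infty$ is at most $Cm$ for $|t|\le T$, and at most $Cm|t|^{-\tau/2}$ for $|t|\ge T$. So Lemma \ref{quad} applies with $\delta=CmT^5$. The same three estimates give
\[
\iint_{|t|\ge T}|\phi(E_\theta)|\,dz\le CmT^{1-\tau/2}\le Cm^{1+\beta/4}.
\]
Combining these bounds with \eqref{ml}, we obtain
\begin{equation}\label{tiny}
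\Big|\iint_{|t|\le T}\phi(E_\theta)\,dz\Big|\le Cm^2T^{10}+Cm^{1+\beta/4}=o(m\ell^{9/2}h^4).
\end{equation}

\emph{Step 4: passage to the limit.} For a function $f$ on $\Sym$, write
\[
\mathsf r_f(E,H)=f(E+H)-\sum_{j\le4}\frac1{j!}D^jf(E)[H^j].
\]
We expand $\phi(E_\theta)$ at $E_0$ and apply $\Delta^5$. The term with $j=0$ disappears. For $1\le j\le4$, \eqref{Dj} and \eqref{H} give
\[
\big|\Delta^5D^j\phi(E_0)[H_\theta^j]\big|\le Cm\ell^5R^{C_0}.
\]
These terms are supported in a set of measure $O(T^4)$. After division by $m\ell^{9/2}h^4$, their integrals are $O(\ell^{1/2}R^{C_0})=o(1)$. Replacing $z$ by $hz$ in \eqref{tiny}, we conclude that
\begin{equation}\label{resc}
\Delta^5\iint_{|t|\le R}\mathsf r_{\Psi_n}\Big(\frac{E_0(hz)-E^1}\ell,\frac{H_\theta(hz)}\ell\Big)\,dz\longrightarrow0 .
\end{equation}

Fix $z$. The first argument in \eqref{resc} tends to $Z$, by \eqref{plateau} and $h^{2N}\le\ell^2$. The second tends to $\theta e(v)(z)$, by \eqref{H} and Lemma \ref{probe}. Since $E_0$ and $E_\theta$ lie in the convex set $K_\rho$, the integrand is bounded by
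\[
C|H_\theta(hz)/\ell|^{9/2}\le C|\nabla Y_n(z)|^{9/2}+C\ell^{9/4}\mathbf 1_{|x|\le CR}.
\]
On $|t|\le R$, this majorant converges in $L^1(\R^4)$, by Lemma \ref{probe} and $\ell^{9/4}R^4\to0$. Dominated convergence yields
\[
\Delta^5\iint_{\R^4}\mathsf r_\Psi(Z,\theta e(v))\,dz=0 .
\]
Finally, $\Delta^5$ annihilates polynomials of degree four in $\theta$, so $\Delta^5\mathsf r_\Psi(Z,\theta e(v))=\Delta^5\Psi(Z+\theta e(v))$. This proves \eqref{liou} and the bound on its integrand.
\end{proof}

\subsection{Conclusion of the proof}

Let $\chi\in C_c^\infty(\cO)$, and let $v\in\mathcal F_1$ be real. For small $\theta_0$, \eqref{liou} holds for all $Z\in\operatorname{supp}\chi$. Multiply it by $\chi(Z)$ and integrate in $Z$. Fubini's theorem and a translation in $Z$ give
\[
\iint_{\R^4}\int_{\cO}\Psi(Z)\,\Delta^5\chi\big(Z-\theta e(v)(z)\big)\,dZ\,dz=0 .
\]
The inner integral is $O(\theta_0^5|e(v)|^5)$, and $e(v)\in L^5(\R^4)$. Dividing by $\theta_0^5$ and letting $\theta_0\to0$, we obtain
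\[
\iint_{\R^4}P_\chi(e(v))\,dz=0,\qquad P_\chi(E)=\int_{\cO}\Psi(Z)\,D^5\chi(Z)[E^5]\,dZ .
\]
This holds for every real $v\in\mathcal F_1$. By polarization and Lemma \ref{algebra}(a), $P_\chi=0$. Since $\chi$ is arbitrary, $D^5\Psi=0$ in the sense of distributions. As $\cO$ is connected, $D^4\Psi$ is constant, which contradicts \eqref{nonconst}. The proof of Theorem \ref{main} is complete.

\begin{rem}
The radius $r_*$ is obtained by compactness. The proof gives no explicit value for it, and we do not claim a stability estimate.
\end{rem}

\end{document}
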